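\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}

\title{Approximate Equilibria that Buy an Optimal Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{connection game}, players offer payments for the edges of an undirected graph, and each of them wants the fully paid edges to connect her terminals. Pure Nash equilibria need not exist. Anshelevich, Dasgupta, Tardos and Wexler (STOC 2003) showed that an optimal network is always bought by a $3$-approximate equilibrium, and that no factor below $3/2$ is possible. We improve both bounds: with two terminals per player, the factor $12/5$ always suffices, and no factor below $2$ does. We also settle whether a constant factor can be guaranteed against \emph{coalitions}. For arbitrary terminal sets, an optimal network is bought by a $3$-approximate strong equilibrium, and such an equilibrium of at most twice the optimal cost can be computed in polynomial time. The same holds with the factor $2+\sqrt2$ for survivable network design.
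\end{abstract}

\section{Introduction}

We study how stable an optimal network can be made when its users decide for themselves what to pay. In a \emph{connection game}, we are given an undirected graph with edge costs and a set of players, each owning a set of terminals. A player announces a payment for every edge. An edge whose cost is covered is bought and may be used by everybody. Each player wants her terminals to be connected while paying as little as possible. If all players have two terminals, we speak of a \emph{pair game}.

Since exact equilibria may fail to exist, one asks for payments under which no player can lower her cost by more than a factor $\alpha$. We call such payments an \emph{$\alpha$-equilibrium}. They form an \emph{$\alpha$-strong equilibrium} if no coalition can achieve such an improvement for all of its members. The basic question is how small $\alpha$ can be if the bought network has to be optimal. Formal definitions follow in Section~\ref{sec:prel}.

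\subsubsection*{Previous Work.}
Anshelevich et al.~\cite{ADTW} introduced connection games. They proved that an optimal network is bought by a $3$-equilibrium, and they constructed pair games in which the required factor tends to $3/2$. They also compute a $(4.65+\varepsilon)$-equilibrium of at most twice the optimal cost, where $4.65$ is three times the ratio of the Steiner tree algorithm they use. To our knowledge, the bounds $3/2$ and $3$ have not been improved since, even for pair games.

More is known in special cases. With a common source, the optimum is bought by an exact equilibrium~\cite{ADTW}. Hoefer~\cite{Hoefer09} obtains the factor $2$ for tree connection games, where the requirements link all terminals into one component. Anshelevich and Caskurlu~\cite{AC} obtain the factor $2$ when every player needs two edge-disjoint paths to a common source.

Exact strong equilibria were studied by Epstein et al.~\cite{EFM} for special topologies, and by Hoefer~\cite{Hoefer13} for games whose linear relaxation has no integrality gap. Hoefer also derives approximate strong equilibria for covering and facility location games and leaves their further study open. We are not aware of an earlier constant bound for connection games.

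\subsubsection*{First Insights.}
Two examples show what obstructs stability and what can be gained over the known argument.
\begin{center}
\begin{tikzpicture}[scale=0.9,v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=left:$s_0$] (s) at (0,0) {};
\foreach \k in {1,2,3,4}{
 \node[v,label=above:$u_\k$] (u\k) at (\k,0.6) {};
 \node[v,label=below:$w_\k$] (w\k) at (\k,-0.6) {};
 \draw[dashed] (u\k)--(w\k);}
\draw[very thick] (u4)--(u1)--(s)--(w1)--(w4);
\node at (2,-1.7) {Fig.~1(a)};
\node[v,label=left:$s_1$] (a) at (7,0.7) {};
\node[v,label=left:$s_2$] (b) at (7,-0.7) {};
\node[v,label=below:$u$] (x) at (8.3,0) {};
\node[v,label=below:$u'$] (y) at (10,0) {};
\node[v,label=right:$t_1$] (c) at (11.3,0.7) {};
\node[v,label=right:$t_2$] (d) at (11.3,-0.7) {};
\draw[very thick] (a)--node[above]{$A$}(x)--node[above]{$M$}(y)--node[above]{$A'$}(c);
\draw[very thick] (b)--node[below]{$B$}(x) (y)--node[below]{$B'$}(d);
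\node at (9.15,-1.7) {Fig.~1(b)};
\end{tikzpicture}
\end{center}
In Fig.~1(a), the solid edges cost $1$ and the rungs slightly more. Each rung joins the terminals of one player, and a further player wants to connect $s_0$ to the far end of the ladder. Because of her, the optimum consists of both rails. Yet she has two almost disjoint routes and can abandon the one on which she pays more. For $\alpha<2$ she therefore contributes very little, and the other players have to pay nearly twice the price of their rungs.

Now group the edges of an optimal forest by the set of players using them. Any single user can pay for such a group, and there are at most three groups per player. This is essentially where the factor $3$ comes from; the groups are special connection sets in the sense of~\cite{ADTW}. Fig.~1(b) shows three groups, namely $A\cup A'$, $B\cup B'$ and $M$. If \emph{both} players move to shortest paths, all three groups can be discarded. So two deviations account for three groups.

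\subsubsection*{Our Results and Outline.}
In Section~\ref{sec:upper} we prove that in every pair game an optimal network is bought by a $12/5$-equilibrium. The proof turns the observation on Fig.~1(b) into payments, and then finds enough such triples by packing $3$-edge cuts in an auxiliary graph. We also compute a $(12/5+\varepsilon)$-equilibrium of at most twice the optimal cost. In Section~\ref{sec:lower} we raise the lower bound from $3/2$ to $2$, and we give a class of games for which $2$ is the exact answer. For general pair games we do not close the remaining gap between $2$ and $12/5$.

In Section~\ref{sec:strong} we turn to coalitions and arbitrary terminal sets. We show that the factor $3$, known so far only against single players, holds against all coalitions. It is attained in polynomial time by a network of at most twice the optimal cost, which also improves the algorithmic result of~\cite{ADTW}. The argument extends to all resource buying games with fixed costs and a bounded integrality gap.

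\subsubsection*{Connection to Matroid Resource Buying Games.}
Our starting point is an idea of Harks and Peis~\cite{HP}. For matroid strategy spaces, they show that a resource can be paid for in equilibrium exactly if its cost is at most the sum of the cheapest alternatives of its users. An optimum has this property, because otherwise all users could leave the resource together and lower the total cost. They also show that exact equilibria cannot be guaranteed beyond matroids.

We apply their argument of a joint departure to the triples of Fig.~1(b) in place of single resources. The new difficulty is that a deviating player may use edges paid for by her partner. We handle it by letting her pay for edges off her own path. In Section~\ref{sec:strong} we also borrow the proportional sharing rule of~\cite{HP}.

\section{Preliminaries}\label{sec:prel}

\paragraph{The Model.}
Let $G=(V,E)$ be an undirected graph with costs $c\in\R_+^E$, and let $N$ be a finite set of players with terminal sets $R_i\subseteq V$. In a pair game, $R_i=\{s_i,t_i\}$. A set $T\subseteq E$ is \emph{feasible} if every $R_i$ lies in one component of $(V,T)$, and \emph{optimal} if it is feasible and of minimum cost. We assume that $E$ is feasible. We write $x(F)=\sum_{e\in F}x(e)$, and $x|_F$ for the vector that agrees with $x$ on $F$ and is zero elsewhere.

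A strategy of player $i$ is a vector $p_i\in\R_+^E$. An edge $e$ is bought if $\sum_ip_i(e)\ge c(e)$. The cost of player $i$ is $p_i(E)$ if the bought edges connect $R_i$, and infinite otherwise. A profile $p$ with finite costs is an \emph{$\alpha$-strong equilibrium} if no non-empty coalition has a deviation after which each member $i$ has cost less than $p_i(E)/\alpha$. It is an \emph{$\alpha$-equilibrium} if this holds for coalitions of size one.

We say that $p$ \emph{buys} $T$ if $\sum_ip_i=c|_T$. In a pair game, a profile that buys a feasible set $T$ is an $\alpha$-equilibrium if and only if
\begin{equation}\label{eq:nash}
p_i(T)\le\alpha\bigl(p_i(Q\cap T)+c(Q\setminus T)\bigr)\quad\text{for all $i\in N$ and all $s_i$-$t_i$ paths $Q$.}
\end{equation}

\paragraph{Types and Lines.}
Consider a pair game and an inclusion-wise minimal feasible set $T$. Then $T$ is a forest, and we let $P_i$ be its $s_i$-$t_i$ path. The \emph{type} of $e\in T$ is the non-empty set $\{i\in N\mid e\in P_i\}$. Let $X$ be the set of types that occur, and for $I\subseteq N$ let $X_I=\{\tau\in X\mid\tau\subseteq I\}$.

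We view types as vectors over the field with two elements. A \emph{line} is a set $L=\{\tau_1,\tau_2,\tau_3\}\subseteq X$ of three types with sum zero. Every player lies in none or exactly two of them. The disjoint sets $\tau_1\cap\tau_2$, $\tau_1\cap\tau_3$ and $\tau_2\cap\tau_3$ are the \emph{sides} of $L$. Each type of $L$ is the union of two sides.

A \emph{piece} is a pair $(K,I)$ of one of the following two forms.
\begin{itemize}
\item $K\subseteq T$ is the set of all edges of one type $\tau$, and $I$ consists of one player of $\tau$.
\item $K\subseteq T$ is the set of all edges with type in one line $L$, and $I$ consists of two players from different sides of $L$.
\end{itemize}
We write $G_K$ for the graph obtained from $G$ by contracting $T\setminus K$.

\section{An Upper Bound for Pair Games}\label{sec:upper}

\begin{theorem}\label{thm:main}
In every pair game, an optimal network is bought by a $12/5$-equilibrium.
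\end{theorem}

Fix an inclusion-wise minimal optimal network $T$. We call a vector $x\in\R_+^E$ with support in $T$ \emph{safe} for player $i$ if
\begin{equation}\label{eq:safe}
x(T)\le 2x(Q\cap T)+c(Q\setminus T)\quad\text{for all $s_i$-$t_i$ paths $Q$.}
\end{equation}
Let $\alpha\ge2$. If $p_i$ is a non-negative combination of safe vectors whose coefficients sum to at most $\alpha$, then adding up~\eqref{eq:safe} gives~\eqref{eq:nash} for player $i$. We will therefore split the cost of every piece into safe vectors, and then cover $T$ fractionally by pieces without using any player too often.

\begin{lemma}\label{lem:contract}
For every piece $(K,I)$, the set $K$ is an optimal network in $G_K$ for the players in $I$.
\end{lemma}
\begin{proof}
In $G_K$, the set $K$ is a forest, and $P_h\cap K$ is the path between the terminals of player $h$. By the definition of a piece, $P_h\cap K$ is empty, or equals $P_i\cap K$ for some $i\in I$, or is the symmetric difference of the two paths of $I$. In the last case these two paths have a common end, and their other ends are the terminals of $h$. Hence every set $F$ that is feasible for $I$ in $G_K$ connects the terminals of all players in $G_K$. Then $F\cup(T\setminus K)$ is feasible in $G$, and so $c(F)\ge c(K)$.
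\end{proof}

\begin{lemma}\label{lem:piece}
For every piece $(K,I)$ we can write $c|_K=\sum_{i\in I}x_i$, where $x_i$ is safe for $i$.
\end{lemma}
\begin{proof}
We work in $G_K$. This suffices, since the image of an $s_i$-$t_i$ path of $G$ contains an $s_i$-$t_i$ path of $G_K$. If $I=\{i\}$, then $K$ is a shortest path by Lemma~\ref{lem:contract}, so $c|_K$ is safe.

Let $I=\{1,2\}$. The paths of the two players cover $K$ and meet in a path $M$ with at least one edge. After renaming terminals, $K$ has the form of Fig.~1(b), where the legs $A,A',B,B'$ may be empty. Let $d_i$ be the distance from $s_i$ to $t_i$ in $G_K$. Both players can leave $K$ together, so Lemma~\ref{lem:contract} gives
\begin{equation}\label{eq:joint}
c(K)\le d_1+d_2 .
\end{equation}
If $d_1,d_2\ge c(K)/2$, we take $x_1=x_2=\frac12c|_K$. So assume $2d_1<c(K)$.

A shortest $s_1$-$t_1$ path becomes feasible for both players if we add $B\cup M\cup B'$, and also if we add the four legs. Thus $d_1\ge c(A)+c(A')$ and $d_1\ge c(M)$, which gives $c(A\cup M\cup A')\le2d_1<c(K)$. By continuity there is a $\beta\ge0$ with
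\begin{equation}\label{eq:beta}
c(A\cup M\cup A')+\min\{\beta,c(B)\}+\min\{\beta,c(B')\}=2d_1 .
\end{equation}
If $\beta<c(B)$, let $Z$ be what remains of $B$ after removing an initial segment of cost $\beta$ at $u$. Otherwise let $Z=\emptyset$. Define $Z'\subseteq B'$ in the same way. We may have to subdivide two edges for this. Doing so preserves optimality, and safe vectors carry over to the original graph by adding the two entries of a subdivided edge.

Let $q$ be zero on $Z\cup Z'$ and equal to $c$ on all other edges of $G_K$. Then $q(K)=2d_1$. As we have lowered costs only inside $K$, the set $K$ is still optimal for $I$ under $q$. We claim that
\begin{equation}\label{eq:claim}
q(Q)\ge d_1\quad\text{for every $s_1$-$t_1$ path $Q$.}
\end{equation}
If $Q$ has no edge in $Z\cup Z'$, then $q(Q)=c(Q)\ge d_1$. Otherwise we may assume by symmetry that $Q$ has an edge in $Z$. Then $q(B)=\beta$, and $Q\cup Z$ connects $s_1$, $t_1$ and $s_2$. We can attach $t_2$ either by $A'\cup B'$ or by $A\cup M\cup B'$. Comparing these two networks with $K$ under $q$, we obtain
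\[
q(Q)\ge c(A)+c(M)+\beta\qquad\text{and}\qquad q(Q)\ge c(A')+\beta .
\]
By~\eqref{eq:beta}, the right-hand sides sum to at least $2d_1$. This proves~\eqref{eq:claim}.

Put $x_1=\frac12q|_K$ and $x_2=c|_K-x_1$. Since $x_1(K)=d_1$, inequality~\eqref{eq:claim} says that $x_1$ is safe for player $1$. Moreover $2x_2\ge c|_K$, and $x_2(K)=c(K)-d_1\le d_2$ by~\eqref{eq:joint}. Hence $x_2$ is safe for player $2$.
\end{proof}

A \emph{packing} assigns weights $\mu_L\ge0$ to the lines such that every type $\tau$ has load $\ell(\tau):=\sum_{L\ni\tau}\mu_L\le1$. For $Y\subseteq X$ let $\mu[Y]$ be the total weight of the lines contained in $Y$.

\begin{lemma}\label{lem:hall}
Let $\alpha\ge2$, and let $\mu$ be a packing with
\begin{equation}\label{eq:hall}
|X_I|-\mu[X_I]\le\alpha|I|\quad\text{for all }I\subseteq N .
\end{equation}
Then $T$ is bought by an $\alpha$-equilibrium.
\end{lemma}
\begin{proof}
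We build a flow network. The source has an arc of capacity $1-\ell(\tau)$ to each type $\tau$ and an arc of capacity $2\mu_L$ to each line $L$. Each line $L$ has arcs of capacity $\mu_L$ to three nodes of its own, one for each side. Types and sides have arcs of infinite capacity to their members. Each player has an arc of capacity $\alpha$ to the sink.

Consider a cut of finite capacity, and let $I$ be the set of players in its source part. All types and sides not contained in $I$ lie in the sink part. Thus a type $\tau\notin X_I$ contributes $1-\ell(\tau)$ to the cut. If $k$ sides of a line $L$ are not contained in $I$, then $L$ contributes at least $\min\{k,2\}\mu_L$. For $k=0$, $k=1$ and $k\ge2$ we have $|L\cap X_I|=3$, $1$ and $0$, respectively. So these contributions fall short of the total capacity of the source arcs by at most
\[
\sum_{\tau\in X_I}(1-\ell(\tau))+\sum_L|L\cap X_I|\,\mu_L-\mu[X_I]=|X_I|-\mu[X_I].
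\]
The sink arcs contribute $\alpha|I|$. By~\eqref{eq:hall} and the max-flow min-cut theorem, some flow saturates all source arcs.

We now give weights to the pieces. The piece of a type $\tau$ and a player $i$ gets the flow from $\tau$ to $i$. For a line $L$, let $f_1,f_2,f_3\le\mu_L$ be the flows through its sides, so that $f_1+f_2+f_3=2\mu_L$. Give weight $\mu_L-f_k$ to the pair of sides that omits side $k$. These weights sum to $\mu_L$, and side $k$ occurs with total weight $f_k$. Split the weight of each pair of sides among its pairs of players by choosing the two players independently, in proportion to the flow they receive from their sides.

An edge of type $\tau$ now lies in pieces of total weight $(1-\ell(\tau))+\ell(\tau)=1$. Each player takes part in pieces of total weight at most $\alpha$. Let $p_i$ be the correspondingly weighted sum of her safe vectors from Lemma~\ref{lem:piece}. Then $p$ buys $T$ and satisfies~\eqref{eq:nash}.
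\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:hall} and the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:packing}
There is a packing that satisfies~\eqref{eq:hall} with $\alpha=12/5$.
\end{lemma}

The optimality of $T$ was used only in Lemma~\ref{lem:contract}, which concerns at most two players at a time. Local search with the cost reduction technique of~\cite{ADTW} therefore gives the following result. The details are in the appendix.

\begin{theorem}\label{thm:poly}
For pair games and $\varepsilon\in(0,1)$, a $\frac{12}{5(1-\varepsilon)}$-equilibrium of at most twice the optimal cost can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\section{A Lower Bound}\label{sec:lower}

We now make the example of Fig.~1(a) precise.

\begin{theorem}\label{thm:lower}
For every $\alpha\in[1,2)$ there is a pair game on an outerplanar graph in which no $\alpha$-equilibrium has an optimal network as its set of bought edges.
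\end{theorem}
\begin{proof}
Choose $\gamma>1$ with $\alpha\gamma<2$. The graph consists of two rails $s_0u_1\dots u_n$ and $s_0w_1\dots w_n$ with edges of cost $1$, and of rungs $u_kw_k$ of cost $\gamma$. Player $k\in\{1,\dots,n\}$ has terminals $u_k,w_k$, and player $0$ has terminals $s_0,u_n$. Every path of player $0$ meets each set $\{u_k,w_k\}$, so every feasible network connects all $2n+1$ vertices. Hence the union $T$ of the rails is the unique optimum, and $c(T)=2n$.

Let $p$ be an $\alpha$-equilibrium in which the edges of $T$ are bought. Player $k\ge1$ can buy her rung, so $p_k(E)\le\alpha\gamma$. Player $0$ can keep only her payments on the first rail. She can also keep only those on the second rail and buy $w_nu_n$. These two deviations cost at most $p_0(E)+\gamma$ together, so $2p_0(E)\le\alpha(p_0(E)+\gamma)$. It follows that
\[
2n\le\sum_{k=0}^np_k(E)\le\alpha\gamma n+\frac{\alpha\gamma}{2-\alpha},
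\]
which is false for large $n$.
\end{proof}

All types in this example contain player $n$, so there are no lines. The factor in the next theorem is therefore best possible. Its proof is in the appendix.

\begin{theorem}\label{thm:two}
Let $T$ be an inclusion-wise minimal optimal network of a pair game. If every type lies on at most two lines, then $T$ is bought by a $2$-equilibrium.
\end{theorem}

\section{Deviations by Coalitions}\label{sec:strong}

In this section we allow arbitrary terminal sets. We start even more generally, with a resource buying game~\cite{HP} with fixed costs. Here $E$ is any finite set, and player $i$ needs the bought resources to contain one of her \emph{configurations} $S\subseteq E$. A set is feasible if it contains a configuration of every player. Equilibria are defined as before.

Hoefer~\cite{Hoefer13} observed that payments derived from a dual solution deter coalitions. The next lemma combines this with proportional sharing of the cost that the dual solution leaves uncovered.

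\begin{lemma}\label{lem:cert}
Let $T$ be feasible. Suppose that $q_i\in\R_+^E$ and $v_i\ge0$, $i\in N$, satisfy
\begin{enumerate}
\item[(a)] $\sum_iq_i\le c$, and $q_i(S)\ge v_i$ for every player $i$ and each of her configurations $S$;
\item[(b)] $q_i(T)\le\alpha v_i$ for every player $i$;
\item[(c)] $c(T)\le\alpha\sum_iv_i$.
\end{enumerate}
Then $T$ is bought by an $\alpha$-strong equilibrium.
\end{lemma}
\begin{proof}
Let player $i$ pay $q_i|_T$, and split the remaining cost of each $e\in T$ in proportion to the numbers $\alpha v_i-q_i(T)$. These are non-negative by (b), and their sum is at least the total remaining cost by (c). So the resulting profile $p$ buys $T$ and satisfies $p_i(E)\le\alpha v_i$.

Let a coalition $C$ deviate, and suppose that the set $F$ of resources bought afterwards contains a configuration of each member. On every $e\in E$, the players outside $C$ pay at most $c(e)-\sum_{i\in C}q_i(e)$. Hence the members pay in total at least
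\[
\sum_{i\in C}q_i(F)\ge\sum_{i\in C}v_i\ge\frac1\alpha\sum_{i\in C}p_i(E).
\]
Thus some member $i$ pays at least $p_i(E)/\alpha$.
\end{proof}

A dual solution provides (a), but may violate (b) badly. We simply discard the offending part. That part uses up so much of the cost of $T$ that the rest still satisfies (c).

For connection games we use the following result of Agrawal, Klein and Ravi~\cite{AKR} and Goemans and Williamson~\cite{GW}. Let $\delta(U)$ be the set of edges with exactly one end in $U\subseteq V$. One can compute in polynomial time a feasible forest $T_0$ and numbers $y_U>0$ for polynomially many sets $U$, each separating two terminals of some player, such that
\begin{equation}\label{eq:gw}
\sum_{U:\,e\in\delta(U)}y_U\le c(e)\ \text{ for all }e\in E,\qquad\text{and}\qquad c(T_0)\le2\sum_Uy_U .
\end{equation}
In particular, $T_0$ has at most twice the optimal cost.

\begin{theorem}\label{thm:strong}
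In every connection game, every optimal network is bought by a $3$-strong equilibrium. A $3$-strong equilibrium of at most twice the optimal cost can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $T$ be an optimal network, or let $T=T_0$. In both cases $c(T)\le2\sum_Uy_U$, and $|\delta(U)\cap T|\ge1$ for all sets $U$ in~\eqref{eq:gw}. Keep the sets with $|\delta(U)\cap T|\le3$, and assign each of them to one player whose terminals it separates. Let $v_i$ be the sum of $y_U$ over the sets assigned to $i$, and let $q_i(e)$ be the sum over those among them with $e\in\delta(U)$. Then (a) and (b) hold with $\alpha=3$.

Let $Y$ and $Y'$ be the sums of $y_U$ over the kept and the discarded sets. Summing the first inequality of~\eqref{eq:gw} over $T$ gives $Y+4Y'\le c(T)$. Therefore
\[
3Y=4(Y+Y')-(Y+4Y')\ge2c(T)-c(T)=c(T),
\]
which is (c). For $T=T_0$, all steps take polynomial time.
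\end{proof}

For a general resource buying game with fixed costs, let $\cP_i\subseteq\R_+^E$ be a polytope containing the incidence vectors of the configurations of player $i$. Consider the relaxation
\[
\mathrm{LP}=\min\{c^\top x\mid x\ge0,\ x\ge x_i\text{ and }x_i\in\cP_i\text{ for all }i\in N\}.
\]

\begin{theorem}\label{thm:general}
Let $\rho>1$. Every feasible $T$ with $c(T)\le\rho\cdot\mathrm{LP}$ is bought by an $\alpha$-strong equilibrium, where $\alpha=\rho+\sqrt{\rho^2-\rho}$.
\end{theorem}
\begin{proof}
Let $q_i\ge0$ be optimal dual multipliers of the constraints $x\ge x_i$, and put $v_i=\min\{q_i^\top x_i\mid x_i\in\cP_i\}$. By linear programming duality, (a) holds and $\sum_iv_i=\mathrm{LP}$. Since $T$ is feasible, $q_i(T)\ge v_i$ for all $i$.

Let $Y$ be the sum of $v_i$ over the players who satisfy (b), and let $Y'$ be the sum over the others. Then $Y+\alpha Y'\le c(T)\le\rho(Y+Y')$, so
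\[
(\alpha-1)Y\ge\Bigl(\frac\alpha\rho-1\Bigr)c(T)=\frac{\alpha-1}{\alpha}\,c(T),
\]
where we used $\alpha^2-2\rho\alpha+\rho=0$. Now set $q_i=0$ and $v_i=0$ for the players who violate (b), and apply Lemma~\ref{lem:cert}.
\end{proof}

In a \emph{survivable connection game}, player $i$ needs $k_i$ edge-disjoint $s_i$-$t_i$ paths. Let $\cP_i$ be the set of capacities in $[0,1]^E$ that admit an $s_i$-$t_i$ flow of value $k_i$. The relaxation then has polynomial size, and Jain~\cite{Jain} computes in polynomial time a feasible network of cost at most $2\cdot\mathrm{LP}$. Hence both statements of Theorem~\ref{thm:strong} hold for survivable connection games with $2+\sqrt2$ in place of $3$, for arbitrary requirements $k_i$.

\section{Conclusions and Open Questions}
An optimal network can always be made stable up to a small constant factor, even against coalitions. For single players in pair games, the best factor lies in $[2,12/5]$. For coalitions, and for single players with larger terminal sets, it lies in $[2,3]$. We expect the answer for pair games to be $2$. By Theorem~\ref{thm:two}, only games in which some type lies on three or more lines remain to be understood.

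\appendix
\section{Omitted Proofs}

\subsection{Packing Cuts with Three Edges}
Graphs in this appendix may have parallel edges and loops. For a vertex set $W$ let $d(W)=|\delta(W)|$. The degree of a vertex $v$ is $d(\{v\})$, so loops do not count. A graph is $3$-edge-connected if $d(W)\ge3$ for all non-empty proper subsets $W$ of its vertices. For a partition $\Pi$ of the vertices, $F(\Pi)$ is the set of edges between different parts. Given weights $m$ on the $3$-edge cuts, the load of an edge is the total weight of the cuts containing it, and $m[F]$ is the total weight of the cuts contained in $F$.

\begin{lemma}\label{lem:graph}
The $3$-edge cuts of a $3$-edge-connected graph $H$ admit weights $m\ge0$ such that every edge has load at most $10$ and every partition $\Pi$ satisfies
\[
\Phi(\Pi):=14|F(\Pi)|+m[F(\Pi)]-24(|\Pi|-1)\ge0 .
\]
\end{lemma}
\begin{proof}
We use induction on the number of vertices and prove more. Every vertex $v$ of degree $3$ will hold \emph{reserves} $r(v,e)\in[0,4]$ on its three edges, with sum $6$. We require:
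\begin{equation}\label{eq:reserve}
\text{on every edge, the load and the reserves of its ends sum to at most $10$.}
\end{equation}

Suppose first that no set $S$ has $|S|\ge2$ and $d(S)=3$. Then $H$ either has no $3$-edge cut, or consists of two vertices joined by three edges (and possibly loops). Take $m=0$ and all reserves equal to $2$. For $|\Pi|=1$ we have $\Phi(\Pi)=0$. For $|\Pi|\ge2$ we have $|F(\Pi)|\ge2|\Pi|$ in the first case and $\Phi(\Pi)=18$ in the second.

Otherwise let $S$ be inclusion-wise minimal with $|S|\ge2$ and $d(S)=3$. Then
\begin{equation}\label{eq:minimal}
d(W)\ge4\text{ for every non-empty $W\subsetneq S$ that is not a single vertex of degree $3$.}
\end{equation}
Let $\delta(S)=\{g_1,g_2,g_3\}$, and let $v_k$ be the end of $g_k$ in $S$. Call a vertex of degree $3$ in $S$ \emph{outer} if it is one of the $v_k$, and \emph{inner} otherwise. An outer vertex $v$ meets only one $g_k$, since otherwise $d(S\setminus\{v\})\le2$. Call $S$ \emph{cubic} if all its vertices have degree $3$.

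Contract $S$ to a vertex $\sigma$. The resulting graph $H'$ is $3$-edge-connected, so induction gives weights $m'$ and reserves $r'$ with $\Phi'\ge0$. Put $\nu_k=r'(\sigma,g_k)$. Every cut of $H'$ is a cut of $H$, and we keep its weight. For each $v\in S$ of degree $3$ we give the cut $\delta(\{v\})$ the weight
\[
m_v=\begin{cases}
3&\text{if $v$ is inner,}\\
\nu_k&\text{if $v=v_k$ and $S$ is cubic,}\\
\min\{\nu_k,2\}&\text{if $v=v_k$ and $S$ is not cubic.}
\end{cases}
\]

\emph{Step 1: the reserves.}
Vertices outside $S$ keep their reserves, and an outer vertex $v_k$ holds reserve $0$ on $g_k$. As $m_{v_k}\le\nu_k$, condition~\eqref{eq:reserve} holds on all edges that are not inside $S$. On an edge $e$ inside $S$, an end $v$ of degree $3$ contributes $m_v+r(v,e)$, and an end of larger degree contributes nothing. By default, an inner vertex holds $2$ on each edge, and an outer vertex holds $3$ on both of its edges inside $S$. If $S$ is not cubic, every contribution is then at most $5$, and~\eqref{eq:reserve} holds.

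Let $S$ be cubic, so that $v_1,v_2,v_3$ are distinct. The vector $\nu\in[0,4]^3$ has sum $6$ and is thus a convex combination of permutations of $(4,2,0)$. The conditions on the reserves inside $S$ are jointly linear in $\nu$ and $r$. Hence it suffices to satisfy them for $\nu=(4,2,0)$.

If $|S|=3$, then $S$ induces a triangle. Let $v_1$ hold $4$ on $v_1v_3$, let $v_2$ and $v_3$ each hold $4$ on $v_2v_3$, and let the other three reserves be $2$. The sum in~\eqref{eq:reserve} is then $10$ on each edge of the triangle.

If $|S|>3$, there are two edge-disjoint $v_1$-$v_3$ paths inside $S\setminus\{v_2\}$. Indeed, otherwise Menger's theorem splits $S\setminus\{v_2\}$ into sets $W_1\ni v_1$ and $W_3\ni v_3$ joined by at most one edge. Counting this edge twice, together with $g_1$, $g_3$ and two edges at $v_2$, gives $d(W_1)+d(W_3)\le6$. By~\eqref{eq:minimal} this forces $|S|=3$.

Since $S$ is cubic, the two paths share no interior vertex, and they contain all edges inside $S$ at $v_1$ and $v_3$. At each interior vertex of the paths, change the default to $0$ on the edge towards $v_1$ and to $4$ on the edge towards $v_3$. On every path edge, the end nearer to $v_1$ now contributes $7$ and the other end $3$. On all other edges inside $S$, both ends contribute $5$. So~\eqref{eq:reserve} holds.

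\emph{Step 2: the inequality.}
Let $\Pi$ be a partition of the vertices of $H$, and let $F=F(\Pi)$. Let $\cW$ be the partition that $\Pi$ induces on $S$, and let $F_S$ be the set of edges of $F$ inside $S$. Let $a$ and $b$ be the numbers of inner and outer vertices that are singletons of $\cW$. Since $\sum_{W\in\cW}d(W)=2|F_S|+3$, we have
\[
\Psi:=14|F_S|+3a-24(|\cW|-1)=3+3a+\sum_{W\in\cW}\bigl(7d(W)-24\bigr).
\]
If $|\cW|=1$, then $\Psi=0$. Otherwise let $h=|\cW|-a-b$ be the number of remaining parts. By~\eqref{eq:minimal},
\begin{equation}\label{eq:psi}
\Psi\ge3-3b+4h .
\end{equation}

Suppose that $b\le2$. If $|\cW|\ge2$, then some $v_k$ lies in one of the $h$ remaining parts, so $h\ge1$. Thus $\Psi\ge0$ in any case. Merge all parts of $\Pi$ that meet $S$. This gives a partition $\Pi'$ of $H'$ with $|\Pi'|=|\Pi|-|\cW|+1$ and $F(\Pi')\subseteq F\setminus F_S$. The cuts of the $a$ inner singletons lie in $F_S$. Hence $\Phi(\Pi)\ge\Phi'(\Pi')+\Psi\ge0$.

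Suppose now that $b=3$, and let $J=\{k\mid g_k\notin F\}$. Let $\Pi'$ consist of $\{\sigma\}$ and the non-empty sets $U\setminus S$ with $U\in\Pi$. The parts of $\Pi$ containing the vertices $v_k$, $k\in J$, are distinct and not contained in $S$. Therefore
\[
|\Pi'|\ge|\Pi|-|\cW|+|J|+1\qquad\text{and}\qquad F(\Pi')=(F\setminus F_S)\cup\{g_k\mid k\in J\}.
\]
By~\eqref{eq:reserve}, the load of $g_k$ in $H'$ is at most $10-\nu_k$. For $k\notin J$, the cut $\delta(\{v_k\})$ lies in $F$. So
\[
m[F]\ge m'[F(\Pi')]-\sum_{k\in J}(10-\nu_k)+3a+\sum_{k\notin J}m_{v_k}.
\]
Combining these relations and using $\nu_k\ge m_{v_k}$, we get
\[
\Phi(\Pi)-\Phi'(\Pi')\ge\Psi+(24-14-10)|J|+\sum_{k=1}^3m_{v_k}=\Psi+\sum_{k=1}^3m_{v_k}.
\]
If $S$ is cubic, then $\Psi\ge-6$ by~\eqref{eq:psi}, and the last sum equals $6$. Otherwise $h\ge1$, so $\Psi\ge-2$, and the sum is at least $\sum_k\nu_k/2=3$. In both cases $\Phi(\Pi)\ge0$.
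\end{proof}

\subsection{Proof of Lemma~\ref{lem:packing}}
\begin{proof}
Choose a root in each component of the forest $(V,T)$. Let $\Gamma$ be the connected graph obtained from $(V,T)$ by identifying all roots, and identifying $s_i$ with $t_i$ for every $i$. Every set $D\subseteq T$ is the cut in $(V,T)$ of a unique vertex set containing no root. This set separates $s_i$ from $t_i$ exactly if $|D\cap P_i|$ is odd. Hence $D$ is a cut of $\Gamma$ if and only if the types of its edges sum to zero. (The empty set counts as a cut.)

Keep one edge of each type and contract all others. We obtain a connected graph $H$ with edge set $X$, whose cuts are exactly the subsets of $X$ with sum zero. Types are non-zero and distinct, so $H$ is $3$-edge-connected. Its $3$-edge cuts are the lines.

Let $I\subseteq N$, and let $\Pi$ be the partition into the components of $H-X_I$. Then $F(\Pi)\subseteq X_I$, and exactly $2^{|\Pi|-1}$ cuts of $H$ are contained in $X_I$. The types in $X_I$ lie in a space of dimension $|I|$, so at least $2^{|X_I|-|I|}$ subsets of $X_I$ have sum zero. Thus
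\begin{equation}\label{eq:rank}
|\Pi|-1\ge|X_I|-|I| .
\end{equation}
Take $m$ from Lemma~\ref{lem:graph}. Then $\mu=m/10$ is a packing, and
\[
14|X_I|+10\mu[X_I]\ge24(|\Pi|-1)\ge24|X_I|-24|I| .
\]
This is~\eqref{eq:hall} with $\alpha=12/5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
\begin{proof}
Let $T_0$ be the forest from~\eqref{eq:gw}. We may assume $c(T_0)>0$, and we put $\eta=\varepsilon c(T_0)/(2|V|)$. We maintain an inclusion-wise minimal feasible set $T$, starting with a subset of $T_0$. Let $c'(e)=\max\{c(e)-\eta,0\}$ for $e$ in the current $T$, and $c'(e)=c(e)$ otherwise.

There are polynomially many pieces $(K,I)$. For each of them we compute a $c'$-optimal network $F$ for $I$ in $G_K$, which takes polynomial time as there are at most four terminals. If $c'(F)<c'(K)$, we replace $T$ by a minimal feasible subset of $(T\setminus K)\cup F$ and repeat. The latter set is feasible by the proof of Lemma~\ref{lem:contract}. In such a step $c(F\setminus K)<c'(K\setminus F)$. So $K\setminus F$ contains an edge with $c'(e)>0$, and $c(K\setminus F)\ge c'(K\setminus F)+\eta$. Hence $c(T)$ drops by at least $\eta$, and there are at most $2|V|/\varepsilon$ steps.

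At the end, the conclusion of Lemma~\ref{lem:contract} holds for $c'$. By Lemmas~\ref{lem:piece}--\ref{lem:packing}, the set $T$ is bought by a $12/5$-equilibrium $p'$ for the costs $c'$. We can find one in polynomial time, since the constraints~\eqref{eq:nash} are linear and can be separated by computing shortest paths.

As $c(T)\ge c(T_0)/2$, we have $c'(T)\ge c(T)-\eta|V|\ge(1-\varepsilon)c(T)$. Put $p_i=p_i'+\frac{p_i'(T)}{c'(T)}(c-c')$. Then $p$ buys $T$ under $c$, and it satisfies $p_i\ge p_i'$ and $p_i(T)\le p_i'(T)/(1-\varepsilon)$. The claim follows from~\eqref{eq:nash}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
\begin{proof}
Giving every line the weight $1/2$ defines a packing $\mu$. Let $I\subseteq N$, and let $H$ and $\Pi$ be as in the proof of Lemma~\ref{lem:packing}. We claim that $|X_I|+\mu[X_I]\ge2(|\Pi|-1)$. For $|\Pi|\le2$ this follows from $3$-edge-connectivity. For $|\Pi|\ge3$, let $t$ be the number of parts $U$ with $d(U)=3$. Their cuts are distinct lines in $X_I$, so $\mu[X_I]\ge t/2$. Also $2|X_I|\ge4|\Pi|-t$, which proves the claim. Together with~\eqref{eq:rank}, it gives~\eqref{eq:hall} for $\alpha=2$, and Lemma~\ref{lem:hall} applies.
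\end{proof}

\end{document}
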